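# Quadrupolar glass beyond the Gaussian model: energy correlations and exact asymptotics of charge carrier transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The model of quadrupolar glass is treated analytically in three dimensions. Its energy correlation function is shown to have no $1/r^3$ tail, although the accepted law $\ln\mu\propto E^{3/4}$ rests on such a tail. An asymptotically exact formula for the temperature and field dependence of the drift velocity is derived for Miller–Abrahams hopping in the true, non-Gaussian landscape. The relation to simulation and experiment is discussed.

## 1 Introduction

In amorphous organic materials the energy $U$ of a carrier on a molecule comes largely from the unscreened fields of other molecules. It is therefore correlated in space, and the function $C(r)=\langle U(r)U(0)\rangle$ controls the field dependence of the mobility $\mu$ [1, 2]. For a Gaussian landscape with $C(r)=A\sigma^2(a/r)^n$, where $a$ is the lattice scale, the 1D transport model gives $\ln\mu\propto E^{n/(n+1)}$ [2]. Dipoles produce $n=1$, which is the Poole–Frenkel (PF) law.

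The standard model of nonpolar materials is the quadrupolar glass (QG), a lattice of randomly oriented quadrupoles. Its correlation function has been reported to have $n=3$ and $A\approx0.5$ [3], and $n=3$ remains the accepted exponent [4]. Novikov [5] simulated 3D hopping in a Gaussian field with this correlation and obtained the fit

$$\ln(\mu/\mu_s)=-0.37\hat\sigma^2+0.87\,(\hat\sigma^{5/4}-1.91)(eaE/\sigma)^{3/4},\qquad \hat\sigma=\sigma/kT. \tag{1}$$

Later he found that the far tails of the QG density of states are not Gaussian [6]. From the maximum of the occupied density of states he estimated the low-field mobility as $\ln\mu\approx-\frac{4\pi}{3}(U_0/kT)\ln(U_0/kT)$, with $U_0$ defined below. That estimate does not treat the carrier dynamics, and the field dependence was left open. For strong fields there is Shklovskii's concept of an effective temperature [7]. A rigorous theory of field-driven hopping is available in one dimension [8].

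In this paper we work with the quadrupoles themselves. We first show that the $1/r^3$ tail is absent. We then derive the law that replaces (1) at low temperature, for the infinite 3D lattice and with no cut-off on the hopping range.

## 2 Quadrupolar glass model: correlation function

Lengths are measured in units of $a$. Each site $y$ of the simple cubic lattice carries a tensor $q_y=O_yqO_y^{T}$. Here $q\neq0$ is a fixed symmetric traceless matrix, and the $O_y$ are independent uniform rotations. The carrier charge and dielectric constant are included in $q$, whose lowest and highest eigenvalues are the energies $-U_0$ and $U_1$. The site energy is

$$U(x)=\sum_{y\ne x}\frac{(x-y)\cdot q_y(x-y)}{|x-y|^5}=\frac13\sum_y q_y:\mathsf T(x-y),\qquad \mathsf T(y)=\nabla\nabla\frac1{|y|},\quad \mathsf T(0)=0 .$$

Averaging over rotations gives

$$C(r)=\frac{\sigma^2}{6S}\sum_y\mathsf T(y):\mathsf T(y-r),\qquad \sigma^2=\frac{2S}{15}\operatorname{tr}q^2,\qquad S=\sum_{y\neq0}|y|^{-6}\approx8.40. \tag{2}$$

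**Lattice glass.** Let $H(r)=\sum_i r_i^4-\frac35|r|^4$, $\vartheta(t)=\sum_yH(y)e^{-\pi t|y|^2}$ and $I=\int_0^\infty t^{3/2}\vartheta(t)\,dt$. Then

$$C(r)=\gamma\sigma^2\,\frac{H(r/|r|)}{|r|^5}+O(|r|^{-7}),\qquad \gamma=\frac{175\pi^2I}{3S}\approx7.4. \tag{3}$$

To derive this we use the Ewald method [9]. With $\mathsf P(y)=yy-\frac13|y|^2\mathbb 1$,

$$\mathsf T(y)=4\pi^2\int_0^\infty t^{3/2}\,\mathsf P(y)\,e^{-\pi t|y|^2}dt .$$

Subtracting and adding the integral over $y$, we write the lattice Fourier transform as

$$\hat{\mathsf T}(\kappa)=-4\pi\frac{\mathsf P(\kappa)}{\kappa^2}+\mathsf B(\kappa),\qquad \mathsf B=4\pi^2\int_0^\infty t^{3/2}\Big[\sum_y-\int dy\Big]\mathsf P(y)\,e^{-\pi t|y|^2-i\kappa\cdot y}\,dt .$$

For $t<1$ the bracket is exponentially small by Poisson summation. For $t>1$ the integrand and its $\kappa$-derivatives are $O(t^{-2})$. Hence $\mathsf B$ is smooth near the whole Brillouin zone. It is also even and traceless, and $\mathsf B(0)=0$ by cubic symmetry.

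The transform of the sum in (2) is

$$\hat{\mathsf T}:\hat{\mathsf T}=\frac{32\pi^2}{3}-8\pi\,\frac{\kappa\cdot\mathsf B\kappa}{\kappa^2}+\mathsf B:\mathsf B .$$

The term of order zero is a constant, so there is no $r^{-3}$ tail. The average of $(\kappa\cdot y)^4$ over the cubic group is $\frac56H(y)\sum_i\kappa_i^4$ plus a multiple of $\kappa^4$. Therefore

$$\kappa\cdot\mathsf B\kappa=-\frac{5\pi^2}{3}I\sum_i\kappa_i^4+\text{const}\cdot\kappa^4+O(\kappa^6).$$

The leading singular term is $\frac{40\pi^3}{3}I\sum_i\kappa_i^4/\kappa^2$, and the next is homogeneous of degree four. Such terms determine the Fourier coefficients at large $r$. Since $1/\kappa^2$ transforms to $1/4\pi|r|$ and $\sum_i\partial_i^4|r|^{-1}=105H(r)/|r|^9$, we obtain (3).

Poisson summation also gives $\vartheta(1/t)=t^{11/2}\vartheta(t)$, so $I=\int_1^\infty(t^{3/2}+t^2)\vartheta\,dt$. The series $\vartheta=\frac{12}5(e^{-\pi t}-2e^{-2\pi t}-8e^{-3\pi t}+\dots)$ then yields $I\approx0.108$.

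**Amorphous glass.** Now let the positions be random too, independently of the orientations, with correlations of finite range $\xi$. Precisely, given molecules at $0$ and $r$ with $|r|>2\xi$, let the mean density of the others be proportional to $g_2(|y|)\,g_2(|y-r|)$. The bounded function $g_2$ vanishes near zero and equals 1 beyond $\xi$. Then

$$C(r)=0\qquad\text{for } |r|>2\xi. \tag{4}$$

Indeed, define a radial function $\varphi$ by $\varphi'(s)=-3s\int_s^\infty g_2(t)t^{-4}dt$ and $\varphi(\infty)=0$. It equals $1/s$ beyond $\xi$, and $g_2\mathsf T=\nabla\nabla\varphi-\frac13\nabla^2\varphi\,\mathbb 1$. Two integrations by parts give

$$C(r)\propto\int(g_2\mathsf T)(y):(g_2\mathsf T)(y-r)\,dy=\frac23\int\nabla^2\varphi(y)\,\nabla^2\varphi(y-r)\,dy .$$

The two factors in the last integral have disjoint supports, which proves (4).

It is instructive to replace the sum in (2) by an integral over spheres $|y|=s$. The spherical mean of the summand is radial and harmonic in $r$. It therefore equals $6/s^6$ for $s>|r|$ and zero for $s<|r|$. Integration over $s$ gives $A=4\pi/3S\approx0.499$, which coincides with the literature value. However, this calculation omits the singular shell $s\approx|r|$, whose depolarization term cancels the result exactly.

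## 3 Quadrupolar glass model: drift velocity

We return to the lattice. With $V(x)=U(x)-eEa\,x_1$, the Miller–Abrahams rate for any pair of sites is

$$w(x,y)=\Gamma_0\exp\big[-2\alpha a|x-y|-(V(y)-V(x))_+/kT\big].$$

Here $\alpha$ is the inverse localization radius and $z_+=\max(z,0)$. We regard the first factor as an attempt rate and the second as an acceptance probability.

A carrier $X(t)$ starts at the origin and is stopped at an independent exponential time $\tau$ of mean $1/\lambda$. Put $v_\lambda=\lambda a\langle X_1(\tau)\rangle$, averaged over trajectories and disorder. By $v$ we mean any limit point of $v_\lambda$ as $\lambda\to0$. It equals $\lim a\langle X_1(t)\rangle/t$ whenever that limit exists.

**Main result.** *Let $\theta=eE/2\alpha kT$ stay in a fixed closed subinterval of $(0,\infty)$. Let $\alpha a$ be bounded away from zero; it may be fixed or may grow. Define*

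$$kT_*=\max\Big(kT,\frac{eE}{2\alpha}\Big),\qquad L_*=\min\Big\{\Big(\frac{U_0}{kT}\Big)^{1/3},\ \frac{U_0}{eEa}\Big\}.$$

*Then, as $L_*\to\infty$,*

$$\boxed{\ \ln\frac{v}{a\Gamma_0}=-\big(4\pi+o(1)\big)\,\frac{U_0}{kT_*}\,\ln L_*\ } \tag{5}$$

*The same asymptotics holds for the dimensionless mobility $\mu U_0/ea^2\Gamma_0$.*

A ball of radius $L$ with optimally oriented quadrupoles is a trap of depth $4\pi U_0\ln L$. Its rarity limits $L$ to $(U_0/kT)^{1/3}$, and the field limits it to $U_0/eEa$. The main work is to show that a drifting carrier can neither seek out such traps nor avoid them, even though it feels their fields from afar.

### 3.1 Notation and properties of the landscape

Set $a=\Gamma_0=U_0=1$ and

$$\beta=1/kT,\quad \beta_*=1/kT_*,\quad R=1/eE,\quad d=R\ln^2R,\quad \Lambda=\ln\ln R .$$

Positive constants $K$ and $c$ depend only on $q$ and the assumed bounds on $\theta$ and $\alpha$. We take $L_*$ large and then $\lambda$ small. Note that $2\alpha R=\beta/\theta$, $\beta_*=\min(\beta,2\alpha R)$ and $R\le K\beta$. In particular $\Lambda=o(\ln L_*)$.

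Let $u(x)$ be the part of $U(x)$ produced by quadrupoles within distance $R$, and let $u_-=(-u)_+$. We need three properties.

**(a)** In every configuration, $U-u$ differs between $x$ and $x'$ by at most $K\ln(2+|x-x'|/R)$.

For quadrupoles farther than $2(R+|x-x'|)$ from $x$, use the $|y|^{-4}$ bound on the gradient of the kernel. For the others, use the $|y|^{-3}$ bound on the kernel itself.

**(b)** In every configuration, each ball of radius $R$ contains a site with $u\le K$.

The sum of $\mathsf T$ over a complete lattice sphere vanishes. A quadrupole at distance $s\le R$ from the surface of the ball therefore contributes at most $K+K\ln[2R/(s+1)]$ to the sum of $u$ over the ball. That sum is thus at most $KR^3$.

**(c)** Always $u_-\le4\pi\ln R+K$. For $r\ge2$,

$$\Pr(u_->4\pi\ln r+K)\le e^{-r^3},\qquad \Pr(|u|>K\ln r)\le2e^{-r^3}.$$

Quadrupoles within distance $r$ are bounded using $\sum_{0<|y|\le r}|y|^{-3}=4\pi\ln r+O(1)$. The rest are bounded by Hoeffding's inequality, since $\sum_{|y|>r}|y|^{-6}\le Kr^{-3}$.

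Let $h(y,x)$ be the probability that a carrier from $y$ visits $x$ before $\tau$. Let $G(y,x)=h(y,x)G(x,x)$ be its mean time spent there. Define

$$m(x)=\sum_yh(y,x),\qquad \rho(x)=\lambda\,m(x)G(x,x).$$

By translation invariance $\langle\rho\rangle=1$, and $M=\langle m\rangle$ is the mean number of distinct sites visited by one carrier.

With $b(x)=e^{-\beta V(x)}$, the conductances $g(x,y)=b(x)w(x,y)$ are symmetric. Ground each site through the conductance $\lambda b(x)$. Then $G(x,x)/b(x)$ is the resistance from $x$ to the ground [10].

### 3.2 Three auxiliary estimates

**Escape paths.** From each site $x$ there is a path $x=x^0,x^1,\dots$ along which $V\to-\infty$, with $|x^j-x|\le KR(j+\ln R)$ and

$$r_j:=\frac{b(x)}{g(x^j,x^{j+1})}\le\Theta(x)e^{-\beta j},\qquad \Theta(x)=\exp[\beta_*u_-(x)+K\beta\Lambda]. \tag{6}$$

To build it, put $D=0$ if $\theta\le1$, and $D=R\,[u_-(x)+K_1\Lambda]$ if $\theta>1$. For $j\ge1$, use (b) to choose $x^j$ with $u\le K$ within distance $R$ of $x+(D+K_2Rj)e_1$. For suitable $K_1$ and $K_2$, property (a) gives

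$$V(x^j)-V(x)\le u_-(x)+K_1\Lambda-D/R-j .$$

Each hop has tunnelling factor at least $e^{-K\beta}$, apart from an extra $e^{-2\alpha D}$ in the first hop. For $\theta\le1$ this gives (6) directly. For $\theta>1$ it gives (6) because $2\alpha D=\beta_*(u_-+K_1\Lambda)$.

The resistance to the ground is at most that of this path. With (c),

$$G(x,x)\le2\Theta(x)\le R^{K\beta}. \tag{7}$$

Since also the total attempt rate is bounded, $R^{-K\beta}\le\lambda M\le K$. In particular $M\to\infty$ as $\lambda\to0$.

**Rare sites.** Mark sites by a translation-invariant rule that involves only quadrupoles within distance $R^2$. Suppose a site is marked with probability at most $p$. Then

$$\langle\text{number of distinct marked sites visited}\rangle\le KR^6\big(1+R^2p^{1/3}M\big). \tag{8}$$

This is a lattice-animal bound of the kind introduced in [11]. Join each newly visited site by a shortest lattice path to the site from which it was entered. This gives a connected set $\mathcal A$. Hops shorter than $d$ add at most $2d$ sites per new site. By (7), longer hops add on average at most $KMR^{K\beta}e^{-\alpha d}\le M$ sites, since $\alpha d\ge c\beta\ln^2R$. So $\langle|\mathcal A|\rangle\le KR^2M$, and in particular

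$$v_\lambda\le KR^2\lambda M. \tag{9}$$

Tile the lattice by cubes of side $\lceil p^{-1/3}\rceil$. The set $\mathcal A$ meets a connected family of $n\le K(1+p^{1/3}|\mathcal A|)$ cubes. At most $K^n$ connected families of $n$ cubes contain the origin.

Split the lattice into $n_0\le KR^6$ sublattices on each of which the marks are independent. By Hölder's inequality, the number $Y$ of marks in a fixed family satisfies $\langle e^{Y/n_0}\rangle\le e^{Kn}$. For large $K'$, the sum $W$ of $e^{Y/n_0-K'n}$ over all families therefore has mean at most 1. Every family obeys $Y\le n_0(K'n+W)$, and (8) follows.

**Entropy production.** Put $J(x,y)=\rho(x)w(x,y)$ and $s(x,y)=\big(\sqrt{J(x,y)}-\sqrt{J(y,x)}\big)^2$. Then

$$\sum_y\langle s(0,y)\rangle\le\frac{\beta v_\lambda}{2R}+\frac\lambda2\ln\langle e^{-\beta U}\rangle. \tag{10}$$

At fixed $\lambda$ the density $\rho$ is bounded above and away from zero, because the total length of attempted hops has an exponential tail. All averages below are therefore finite. We have

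$$\sum_y[J(x,y)-J(y,x)]=\lambda[1-\rho(x)],\qquad v_\lambda=\sum_yy_1\langle J(0,y)\rangle .$$

Detailed balance and translation invariance give the entropy balance [12]

$$\frac12\sum_y\Big\langle[J(0,y)-J(y,0)]\ln\frac{J(0,y)}{J(y,0)}\Big\rangle=\frac{\beta v_\lambda}{R}+\lambda\big\langle(1-\rho)(\ln\rho+\beta U)\big\rangle .$$

Here $\langle U\rangle=0$. Jensen's inequality gives $\langle\ln\rho\rangle\le0$ and $-\langle\rho(\ln\rho+\beta U)\rangle\le\ln\langle e^{-\beta U}\rangle$. The inequality $(z-z')\ln(z/z')\ge4(\sqrt z-\sqrt{z'})^2$ then yields (10).

### 3.3 Lower bound on the velocity

We have $s=g\,(\delta\sqrt{\rho/b})^2$, where $\delta$ denotes the difference across a hop. Along an escape path $\rho/b\to0$. Telescoping along the path from the origin gives

$$\sqrt{\rho(0)}\le\sum_j\sqrt{r_j\,s(x^j,x^{j+1})}. \tag{11}$$

Apply (6) and the Cauchy–Schwarz inequality. Bound $s(x^j,x^{j+1})$ by the sum of $s$ over all hops that start within $KR(j+\ln R)$ of the origin. After averaging,

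$$\langle\rho/\Theta\rangle\le KR^4\sum_y\langle s(0,y)\rangle. \tag{12}$$

Call a site deep if $u_->4\pi\ln r+K$, where $r^3=\beta\ln^2R$. By (c), this has probability at most $e^{-\beta\ln^2R}$. By (7) and (8), the fraction of time spent on deep sites is at most

$$R^{K\beta}\big(\lambda+e^{-\frac13\beta\ln^2R}\big)<\tfrac12 .$$

Thus $\langle\rho;\ \text{not deep}\rangle\ge\frac12$. On sites that are not deep, (c) gives $u_-\le4\pi\ln\min(r,R)+K\le4\pi\ln L_*+K\Lambda$. Substituting in (12) and (10) and letting $\lambda\to0$, we find

$$\ln v\ge-4\pi\beta_*\ln L_*-K\beta\Lambda. \tag{13}$$

The same argument gives a bound with no restriction on $\theta$. Quadrupoles within distance $j/2$ of either end of a segment of length $j$ contribute logarithmically, and the rest contribute $O(1)$. So every configuration satisfies

$$U(je_1)-U(0)\le4\pi(U_0+U_1)\ln j+K .$$

Use the straight path in (11), followed by Minkowski's inequality and (10). At any fixed field with $eEa<U_0$, in the original units,

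$$\limsup_{T\to0}\ kT\ln\frac{a\Gamma_0}{v}\le4\pi(U_0+U_1)\ln\frac{U_0}{eEa}+KU_0. \tag{14}$$

This holds also when hops are restricted to nearest neighbours.

### 3.4 Upper bound on the velocity

We shall permute the quadrupoles near the origin so that they form a trap whose distant field is almost unchanged. Fix $0<\epsilon<\frac12$; constants may now depend on it. Put $L=L_*^{1-\epsilon}$ and $j_0=\lceil3/\epsilon\rceil$.

**Good configurations.** Call a configuration good if it has the following three properties.

(i) $|u(x)|\le K\Lambda$ for all $|x|\le d$. Also, the quadrupoles with $L<|y|\le R$ contribute at most 1 in modulus to $U(0)$.

(ii) Let the axis of $q_y$ be $O_y$ applied to a fixed lowest eigenvector of $q$. Divide the unit sphere into finitely many cells of positive area. Take them so small that $n\cdot q_yn\le-1+\epsilon$ whenever the unit vector $n$ and the axis lie in one cell. We require that, for each cell, the ball $|y|\le K_3L$ contains at least as many axes from that cell as there are sites with $|y|\le L$.

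(iii) Let $\ell=\lceil K_4L\rceil$ with $K_4\ge K_3$. Let $Z$ be the vector of moments $\sum_{|y|\le6\ell}q_y(y/\ell)^\nu$, for multi-indices $1\le|\nu|\le j_0$. Let $S_i=3\ell e_i+[0,\ell)^3$ for $i=1,2,3$. For $y\in S_i$, exchanging the quadrupoles at $y$ and $y'=y+\ell e_i$ changes $Z$ by a bounded vector $\zeta_y$. We require that the convex set

$$\Big\{\sum_yt_y\zeta_y:\ 0\le t_y\le1\Big\}$$

contain the ball of radius $c\ell^3$ about zero, with $c$ independent of $K_4$.

By (c) and Hoeffding's inequality, (i) and (ii) fail with probability at most $Kd^3e^{-\ln^3R}+Ke^{-cL^3}$ when $K_3$ is large.

For (iii), note that a unit linear functional of $Z$ corresponds to a polynomial $\Pi$ with traceless tensor coefficients and no constant term. Its value on $\zeta_y$ is

$$(q_y-q_{y'}):[\Pi(y'/\ell)-\Pi(y/\ell)].$$

These values are independent and symmetrically distributed. The rotations of $q$ span all symmetric traceless tensors, so the mean positive part is at least $c|\Pi(y'/\ell)-\Pi(y/\ell)|$. A nonconstant polynomial cannot be periodic in three directions. By compactness, the sum of the positive parts has mean at least $c\ell^3$, uniformly in $\Pi$.

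That sum is the support function of our convex set. Hoeffding's inequality on a finite net of functionals shows that (iii) fails with probability at most $Ke^{-c\ell^3}$.

The total failure probability is below $e^{-\ln^2R}$. Applying (8) to the bad sites gives

$$\langle m(0);\ \text{good}\rangle\ge M/2. \tag{15}$$

**The trap.** In a good configuration, use (ii) to permute the quadrupoles in $|y|\le K_3L$ so that each site with $0<|y|\le L$ receives an axis from the cell of $y/|y|$. This changes $Z$ by at most $KL^3$.

For large $K_4$, property (iii) allows us to cancel this change by some $\sum t_y\zeta_y$. An extreme solution has at most $\dim Z$ fractional values $t_y$. Perform the exchanges with $t_y=1$. The net change in $Z$ is then at most $K$. The total quadrupole moment is conserved exactly, because we have only permuted.

Mark quantities in the new configuration by primes. Expand the kernel to order $j_0$ in $y$. The remainder is controlled by $L^3(L/R)^{j_0}\le1$, so

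$$|U'(x)-U(x)|\le\phi(x):=KL/|x|^4\qquad(|x|>R). \tag{16}$$

By construction and (i), $u'(0)\le-4\pi(1-\epsilon)\ln L+K$. Together with (a), (i) and (16), this gives

$$U'(x)-U'(0)\ge\Delta:=4\pi(1-\epsilon)^2\ln L_*-K\Lambda\qquad(R<|x|\le d). \tag{17}$$

Let $B$ be the ball $|x|\le R$, and let $x_*$ minimize $V'$ on $B$. Short-circuit $B$ and ground its exterior. This can only lower the resistance, so

$$\frac1{G'(x_*,x_*)}\le\lambda|B|+\sum_{x\in B,\ y\notin B}\exp\big[-2\alpha|x-y|-\beta_*(V'(y)-V'(0))_+\big].$$

For $|y|\le d$, each exponent is at most $2\alpha R-\beta_*\Delta$, because $\beta_*/R\le2\alpha$. The terms with $|y|>d$ sum to at most $e^{-\alpha d}$. Hence

$$G'(x_*,x_*)\ge e^{\beta_*\Delta-K\beta}. \tag{18}$$

**Arrival at the trap.** Start one carrier at every site outside $B$, and follow each until its first attempt to hop into $B$. Let $n(x)$ be the mean number that make this attempt from $x$. In the old configuration,

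$$\sum_xn(x)\ge m(0)-|B|,\qquad n(x)\le m(x)\,G(x,x)\,|B|\,e^{-2\alpha(|x|-R)} .$$

In a good configuration $G(x,x)\le e^{K\beta\Lambda}$ for $|x|\le d$, and (7) holds everywhere. For large $K_5$, the sites with $|x|>K_5R\Lambda$ thus contribute at most $M/8$ to $\langle\sum_xn(x);\text{good}\rangle$. Let $N$ be the sum of $n(x)$ over the remaining sites. By (15), $\langle N;\text{good}\rangle\ge M/4$.

To compare $N$ with $N'$, we treat long and short hops separately. In both configurations, give each hop longer than $d$ between sites outside $B$ the rate $\min(w,w')$, and remove the carrier at the additional rate $|w-w'|$. Each modified process can be coupled to agree with its original until removal. By (16),

$$|w-w'|\le\beta[\phi(x)+\phi(y)]\,e^{-2\alpha|x-y|}.$$

So in the old configuration the mean number of carriers removed is at most $MR^{K\beta}e^{-\alpha d}\le M/8$.

The two modified processes differ only in their short hops. Their rates out of $x$ differ by a factor of at most $e^{2\beta\bar\phi(x)}$. Here $\bar\phi(x)$ is the maximum of $\phi$ over sites outside $B$ within distance $d$ of $x$, and

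$$\sum_x\bar\phi(x)\le K(L/R)\ln^6R\le\tfrac14 .$$

An absorption probability of a finite Markov chain is a ratio of two sums over directed forests, each term being a product of one rate out of every transient site [13]. Such a probability therefore changes by a factor of at most $\exp(4\beta\sum\bar\phi)\le e^\beta$. We apply this in finite boxes, removing carriers that leave, and let the boxes grow. The result is

$$\langle N';\ \text{good}\rangle\ge e^{-\beta}M/8. \tag{19}$$

Each attempt counted in $N'$ is aimed at $x_*$ with conditional probability at least $e^{-4\alpha R}/|B|\ge e^{-K\beta}$. It is then accepted, since (17) gives $V'(x)-V'(x_*)\ge\Delta-K_5\Lambda>0$.

**Averaging.** Every fixed permutation of the quadrupoles in $|y|\le6\ell$ preserves the distribution of the disorder. There are at most $\exp(KL^3\ln L)\le e^{K\beta}$ such permutations. Using (18) and (19),

$$|B|=\Big\langle\sum_{x\in B}\rho(x)\Big\rangle\ge e^{-K\beta}\,\langle\rho'(x_*);\ \text{good}\rangle\ge\lambda M\,e^{\beta_*\Delta-K\beta}.$$

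With (9) this gives

$$\ln v\le-4\pi(1-\epsilon)^2\beta_*\ln L_*+K\beta\Lambda. \tag{20}$$

Since $\epsilon$ is arbitrary and $\beta\Lambda=o(\beta_*\ln L_*)$, the bounds (13) and (20) prove (5). The formula for the mobility follows because $\ln R=O(\ln L_*)$.

## 4 Quadrupolar glass: comparison with simulation and experiment

Formula (5) contains three regimes.

| Conditions | Leading term of $-\ln\mu$ |
|---|---|
| $eE<2\alpha kT$ and $eEa<U_0(kT/U_0)^{1/3}$ | $\dfrac{4\pi U_0}{3kT}\ln\dfrac{U_0}{kT}$ |
| $eE<2\alpha kT$ and $eEa>U_0(kT/U_0)^{1/3}$ | $\dfrac{4\pi U_0}{kT}\ln\dfrac{U_0}{eEa}$ |
| $eE>2\alpha kT$ | $\dfrac{8\pi\alpha U_0}{eE}\ln L_*$ |

The first line proves the leading term of the estimate in [6] for the actual 3D dynamics and extends it to finite fields. The second line is an Arrhenius law with an activation energy logarithmic in the field. The third line has Shklovskii's field temperature $eE/2\alpha$ [7], with the full coefficient determined for this landscape.

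Neither $\hat\sigma^2$ nor $E^{3/4}$ appears in any regime. Moreover, (14) excludes the low-temperature behaviour of (1) at every fixed field $eEa<U_0$, even for nearest-neighbour hopping. Reversing the carrier charge replaces $U_0$ by $U_1$. For axial quadrupoles the leading terms for electrons and holes thus differ by a factor of two, in line with the asymmetry of the tails found in [6].

The limits of (5) should be kept in mind. It is a leading-order result, and for $\theta<1$ it does not resolve a change of $E$ by a bounded factor. It does not cover $\theta\to0$ or $\theta\to\infty$. Typical experiments have $\hat\sigma\approx4$–$5$, which corresponds to $L_*<2$, so (5) is not a fitting formula for that range.

Results (3) and (4), in contrast, do not involve temperature. They show that the landscape simulated in [5] has a tail that independent, randomly oriented quadrupoles do not produce. The fit (1) describes that Gaussian field and has not been established for the QG. In the Gaussian 1D model, (3) gives $n=5$ and $A\approx2.9$ along a cubic axis, hence $\ln\mu\propto E^{5/6}$. Along the face and body diagonals the tail is negative.

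Equation (4) also simplifies the mixed dipolar and quadrupolar disorder discussed in [5]. Beyond $2\xi$ the quadrupoles contribute nothing, so any dipolar admixture supplies the whole correlation function. In the Gaussian 1D model the mobility then follows the PF law as long as the relevant trap size exceeds $2\xi$. Its slope depends on the dipolar disorder alone, while the quadrupoles change only a field-independent factor. This suggests an explanation of the PF dependence seen in nominally nonpolar materials.

## 5 Conclusion

The energy correlation function of randomly oriented quadrupoles decays as a sign-changing $1/r^5$ on the cubic lattice. In an amorphous medium with finite-range positional correlations it has finite range. The accepted basis of the $E^{3/4}$ law is therefore absent. For 3D Miller–Abrahams hopping in the lattice glass, the low-temperature drift velocity obeys (5), which has been derived with matching upper and lower bounds and contains no fitted constants.
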